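\documentclass{amsart}
\usepackage{amssymb,framed,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Non-reversible Metropolis without critical slowing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Event-chain Monte Carlo is a non-reversible, lifted version of the single-site Metropolis algorithm. Simulations have suggested that, for massless lattice fields, it is free of critical slowing down. We prove this for uniformly convex gradient fields, Gaussian or not.

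On any network with $N$ sites and maximal effective resistance $R$, the event chain with a suitable constant added to its jump rates has relaxation time of order $N\sqrt R$, and no other rule for moving the active site does better. The number of local updates in this time is at most of the order of the commute time of the random walk on the network. On a torus of side $L$ in dimension three or more this is $O(N)$, whereas reversible single-site algorithms and optimally tuned MALA need at least order $NL^2$ operations. For the unmodified event chain we obtain the same count up to logarithmic factors, for bounded observables.
\end{abstract}

\maketitle

Keywords and keyphrases: Markov chain Monte Carlo; non-reversible Markov processes; event-chain Monte Carlo; critical slowing down; relaxation time; asymptotic variance; true self-avoiding walk

\section{Introduction}

The Metropolis-Hastings algorithm produces reversible chains, and these explore their state space by diffusion. Giving up detailed balance can help. Adding vorticity to a reversible chain never increases asymptotic variance \cite{SGS}, and lifting a chain to a larger state space can turn diffusive motion into ballistic motion \cite{DHN,CLP}. Bierkens \cite{Bierkens} built vorticity into the acceptance probability and tested the idea on Gaussian targets. He asked for quantitative results on the gain, and whether his non-reversible algorithm could be made to compete with the optimally tuned Metropolis adjusted Langevin algorithm (MALA).

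The general results obtained since then concern lifted samplers for log-concave targets, and replace the condition number by its square root; see e.g.\ \cite{CLW,LuWang,ELlifts,BouRabee}. A standard test of such results is a massless field on a lattice of side $L$ with $N=L^d$ sites. The cost of an effectively independent sample is written $NL^z$, and the fact that $z>0$ is called \emph{critical slowing down}. The usual reversible algorithms have $z\ge2$. The condition number is of order $L^2$ and a gradient evaluation costs $N$ operations, so a square-root guarantee gives at best $z=1$.

\emph{Event-chain Monte Carlo} \cite{BKW,PdW,MKK} appears to do much better. It moves one site at a time, always in the same direction, and instead of rejecting a move it hands the motion to a neighbour. Lei and Krauth \cite{LK} observed numerically that it has $z\approx0$ for the harmonic field. The active site performs a `true' self-avoiding walk \cite{APP,Maggs}. For such walks on $\Z^d$, $d\ge3$, diffusive behaviour was established in \cite{HTV}, but this does not say how fast the field relaxes. The closest result known to us is that of Eberle and L\"orler \cite{ELchain}. It concerns the Gaussian field on a cycle, and bounds the relaxation time from below by order $N^{3/2}$ and, for a slightly modified process, from above by order $N^2$. To our knowledge no bound with $z<1$ has been proved for the event chain.

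In this paper we show that $z=0$ in every dimension $d\ge2$, with a logarithmic correction for $d=2$. The targets and the algorithm are described in Section~\ref{sec:algorithm}, and the results are stated in Section~\ref{sec:advantages}. Theorem~\ref{thm:main} determines the order of the relaxation time on every finite network and for all uniformly convex potentials, when a suitable constant is added to the jump rates. Theorem~\ref{thm:canonical} treats the unmodified algorithm. In dimension $d\ge3$ the cost is optimal among all single-site algorithms, and smaller than that of MALA by a factor of order at least $L^2$, whatever the step size.

The main proof is given in Section~\ref{sec:proof}. It uses an auxiliary functional of the kind introduced by Dolbeault, Mouhot and Schmeiser \cite{DMS}, and applied to piecewise deterministic samplers in \cite{ADNR}. Here the functional is built from the Langevin diffusion \emph{preconditioned by the graph Laplacian}, which has no slow modes. The new ingredient is Proposition~\ref{prop:key}, which bounds the resulting error by the effective resistance alone. It plays the role that the graded sector condition plays in \cite{HTV}, but needs neither translation invariance nor a Gaussian target. Limitations and open questions are discussed in Section~\ref{sec:discussion}.

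\subsection{Notation}
Let $(\Lambda,E)$ be a connected graph with $N\ge2$ sites and edge weights $w_e=w_{xy}>0$. Every edge is given an orientation. For $v\in\R^\Lambda$ and $e=(x,y)$ put $\nabla v(e)=v_x-v_y$ and $\hat v(e)=\frac12(v_x+v_y)$, so that
\begin{equation}\label{eq:leibniz}
\nabla(vz)=\hat v\,\nabla z+\hat z\,\nabla v .
\end{equation}
Functions on edges have the inner product $(\alpha,\alpha')=\sum_e w_e\alpha_e\alpha'_e$ and norm $|\cdot|$. Let $H$ be the space of functions on $\Lambda$ with sum zero, which we identify with functions modulo constants. It carries the inner product $\langle v,z\rangle=(\nabla v,\nabla z)$ and norm $\|\cdot\|$. Thus $\nabla$ is an isometry on $H$; its adjoint is $\nabla^*$. We fix an orthonormal basis $(v_k)$ of $H$. For functions on $H$, the derivative in direction $v_k$ is $D_k$, the gradient is $D=\sum_kv_kD_k$, and the derivative in the direction of the indicator $\one_x$ is $\partial_x$.

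The maximal effective resistance is $R=\max_{x,y}\max_{\|v\|=1}(v_x-v_y)^2$. Since $v_x=\frac1N\sum_y(v_x-v_y)$ for $v\in H$, we have
\begin{equation}\label{eq:R}
\sum_k\hat v_k(e)^2\le R,\qquad \sum_k\nabla v_k(e)^2\le R,\qquad \sum_xv_x^2\le NR\|v\|^2 .
\end{equation}

\section{The event chain as a non-reversible Metropolis algorithm}\label{sec:algorithm}

\subsection{Gradient fields}
The target is the probability distribution $\mu$ on $H$ with density proportional to $e^{-U}$, where
\begin{equation}\label{eq:target}
U(\phi)=\sum_{e\in E}w_eV_e(\nabla\phi(e)),\qquad V_e\in C^\infty(\R),\qquad 1\le V_e''\le\kappa .
\end{equation}
Integration with respect to $\mu$ is denoted by $\E$. For $e=(x,y)$ let $a_e=a_{xy}=-a_{yx}=V_e'(\nabla\phi(e))$. We assume throughout that
\begin{equation}\label{eq:balance}
\E\,a_e=0\qquad\text{for all }e\in E .
\end{equation}

\begin{remark}
Condition \eqref{eq:balance} holds if the $V_e$ are even. In general $(\E a,\nabla v)=0$ for all $v$, by integration by parts. Subtracting $s\,\E a_e$ from $V_e(s)$ therefore enforces \eqref{eq:balance} without changing $U$. Such linear terms are the `factor fields' of \cite{LKM}. Zero boundary conditions and mass terms fit into \eqref{eq:target} by adding a root site.
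\end{remark}

We have $DU=\nabla^*a$ and $I\preceq D^2U\preceq\kappa I$. By Caffarelli's theorem \cite{Caffarelli}, the lower bound implies that $\mu$ is the image of the standard Gaussian measure on $H$ under a $1$-Lipschitz map. In particular every $1$-Lipschitz function $F$ satisfies
\begin{equation}\label{eq:conc}
\Var_\mu F\le1,\qquad \mu(F>\E F+r)\le e^{-r^2/2}\quad(r\geq 0).
\end{equation}

\subsection{The event chain}
Consider the proposal to raise $\phi_x$ by a small amount, and let each edge at $x$ apply the Metropolis test to its own term of $U$. If the edge $xy$ rejects, then $y$ takes over as the site being raised. In the limit of small steps one obtains a Markov process $(\phi_t,X_t)$ on $H\times\Lambda$, in which $\dot\phi_t=\one_{X_t}$ and the \emph{active site} $X_t$ jumps from $x$ to a neighbour $y$ at rate $w_{xy}(a_{xy})_+$. We allow a constant $\gamma\ge0$ to be added, so that the generator is
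\begin{equation}\label{eq:generator}
\cL f(\phi,x)=\partial_xf(\phi,x)+\sum_{y\sim x}w_{xy}\bigl(\gamma+(a_{xy})_+\bigr)\bigl(f(\phi,y)-f(\phi,x)\bigr).
\end{equation}
The usual algorithm has $\gamma=0$. The process is simulated exactly by the steps in Figure~\ref{fig:algorithm}. The integral appearing there is a difference of two values of $V_e$, and each jump involves only the active site and its neighbours.

\begin{figure}[ht]
\begin{framed}
\emph{Given} a field $\phi$ and an active site $x$, repeat:
\begin{enumerate}
\item For each $y\sim x$ draw independent standard exponential variables $\xi_y,\xi_y'$. Let $s_y$ be the smaller of $\xi'_y/(\gamma w_{xy})$ and the solution $s$ of $w_{xy}\int_0^s(a_{xy}(\phi+r\one_x))_+\,dr=\xi_y$.
\item Let $y$ be the neighbour with the smallest $s_y$. Increase $\phi_x$, and the time, by $s_y$.
\item Make $y$ the active site.
\end{enumerate}
\end{framed}
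\caption{Event-chain Monte Carlo for a gradient field}\label{fig:algorithm}
\end{figure}

\subsection{Reversible part and vorticity}
Let $(P_t)$ be the transition semigroup and let $\hat\mu$ be the product of $\mu$ and the uniform distribution on $\Lambda$. We write $f_x=f(\cdot,x)$ and regard a function on $H\times\Lambda$ as a map from $H$ to $\R^\Lambda$, so that $\nabla f$ and $\hat f$ make sense. Let $\cC$ be the class of Lipschitz functions on $H\times\Lambda$ that are constant outside a compact set. For $f,g\in\cC$ and $v\in\R^\Lambda$ define
\begin{gather*}
\langle f,g\rangle_\Lambda=\E\sum_xf_xg_x,\qquad
\cE(f,g)=\E\sum_ew_e\bigl(\gamma+\tfrac12|a_e|\bigr)\nabla f(e)\nabla g(e),\\
q_g(v)=(a,\hat v\,\nabla g)-\sum_xv_x\,\partial_xg_x .
\end{gather*}
We abbreviate $\cE(f)=\cE(f,f)$. Note that $\|f\|_\Lambda^2=N\|f\|^2_{L^2(\hat\mu)}$.

\begin{lemma}\label{lem:form}
The distribution $\hat\mu$ is invariant. The class $\cC$ is preserved by $P_t$ and lies in the domain of the generator in $L^2(\hat\mu)$. For $f,g\in\cC$,
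\begin{equation}\label{eq:form}
\langle\cL f,g\rangle_\Lambda=-\cE(f,g)+\E\,q_g(f),\qquad \E\,q_g(f)=-\E\,q_f(g).
\end{equation}
In particular $\frac d{dt}\|P_tf\|_\Lambda^2=-2\cE(P_tf)$.
\end{lemma}

\begin{proof}
Writing $a_+=\frac12|a|+\frac12a$ in \eqref{eq:generator} gives $\langle\cL f,g\rangle_\Lambda=-\cE(f,g)-\E\,q_f(g)$. Integration by parts gives $\E\sum_x\partial_x(f_xg_x)=\E(a,\nabla(fg))$, which by \eqref{eq:leibniz} is the second identity in \eqref{eq:form}.

The field moves at bounded speed and the rates are Lipschitz, so there is no explosion. Two copies started from $(\phi,x)$ and $(\phi',x)$ can be coupled to make the same jumps up to time $t$, except with probability $O(t\|\phi-\phi'\|)$. Hence $P_t\cC\subset\cC$. For $f\in\cC$, the quotient $(P_hf-f)/h$ is bounded and converges almost everywhere to $\cL f$ as $h\downarrow0$. Taking $g=1$ in \eqref{eq:form} now shows that $\int P_tf\,d\hat\mu$ is constant in $t$.
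\end{proof}

The skew-symmetric form $\E\,q_g(f)$ is the \emph{vorticity} of the process, in the terminology of \cite{Bierkens}. The reversible part $\cE$ moves only the active site, so all motion of the field is due to vorticity.

\section{Advantages of the event chain}\label{sec:advantages}

\subsection{Relaxation time}
As in \cite{ELlifts}, the relaxation time $\trel$ is the first time $t$ at which $P_t$ has norm at most $1/e$ on the mean-zero functions in $L^2(\hat\mu)$. After time $k\,\trel$ this norm is at most $e^{-k}$. Recall that the maximal commute time of the random walk with conductances $w$ is $t_{\mathrm{com}}=2R\sum_ew_e$ \cite{LP}. The following is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:target} and \eqref{eq:balance}. For every $\gamma>0$,
\[
\frac18\,N\sqrt{R/\kappa}\ \le\ \trel\ \le\ 300\,N\Bigl(\gamma+\frac{\kappa^2R}{\gamma}\Bigr).
\]
The lower bound holds for every Markov process on $H\times\Lambda$ with invariant distribution $\hat\mu$ and $\dot\phi_t=\one_{X_t}$, whatever its rule for moving $X_t$.

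For $\gamma=\kappa\sqrt R$ we have $\trel\le600\,\kappa N\sqrt R$, and the stationary process makes on average at most $900\,\kappa^2\,t_{\mathrm{com}}$ jumps in time $\trel$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\subsection{The unmodified algorithm}
If $\gamma=0$, the weights in $\cE$ can vanish. We then obtain a somewhat weaker statement, for an algorithm with no tuning parameter. It is proved in Appendix~\ref{app:canonical}.

\begin{theorem}\label{thm:canonical}
Assume \eqref{eq:target} and \eqref{eq:balance}, and suppose that $\gamma=0$, $w\equiv1$ and all degrees are at most $\Delta$. There is a constant $C=C(\kappa,\Delta)$ such that, for $0<\varepsilon\le\frac12$ and all bounded measurable $f$,
\[
\Var_{\hat\mu}(P_tf)\le\varepsilon^2\|f\|_\infty^2\qquad\text{whenever}\qquad t\ge C\,NR\,\log^{5/2}(N/\varepsilon).
\]
The stationary process makes on average at most $C$ jumps per unit time.
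\end{theorem}

By the Cauchy-Schwarz inequality, it follows that $\|\nu P_t-\hat\mu\|_{\mathrm{TV}}\le\varepsilon\,\chi^2(\nu\,|\,\hat\mu)^{1/2}$ at these times, for every initial distribution $\nu$.

\subsection{Asymptotic variance}
\begin{corollary}
In the setting of Theorem~\ref{thm:main}, let $f\in L^2(\mu)$. For the stationary process and all $T>0$,
\[
\Var\Bigl(\frac1T\int_0^Tf(\phi_t)\,dt\Bigr)\le\frac{4\,\trel}{T}\Var_\mu f .
\]
A central limit theorem holds, with asymptotic variance at most $4\,\trel\Var_\mu f$.
\end{corollary}

\begin{proof}
On mean-zero functions $\int_0^\infty\|P_t\|\,dt\le\trel/(1-e^{-1})\le2\,\trel$. This gives the bound, and shows that $f-\E f$ is in the range of the generator. For a stationary ergodic Markov process the latter implies the central limit theorem \cite{Bhattacharya}.
\end{proof}

\subsection{Comparison with reversible algorithms on the torus}
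Let $\Lambda=\Z_L^d$ with $L\ge3$ and $w\equiv1$. Then $R$ is of order $L$ for $d=1$, of order $\log L$ for $d=2$, and of order $1$ for $d\ge3$ \cite[Chapter~10]{LP}. For comparison we record the following bounds, obtained by the usual test function argument.

\begin{proposition}\label{prop:reversible}
There is a constant $c=c(d,\kappa)>0$ such that:
\begin{itemize}
\item[(i)] every chain that updates a uniformly chosen site by a $\mu$-reversible rule has inverse spectral gap at least $cNL^2$;
\item[(ii)] MALA, with the Euclidean gradient and any step size $h$, has inverse spectral gap at least $cL^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\psi$ be a Euclidean unit eigenvector of the graph Laplacian with eigenvalue $\lambda=2-2\cos(2\pi/L)$, and let $F(\phi)=\sum_x\psi_x\phi_x$. Integration by parts gives $\Cov(F,\partial_\psi U)=1$ and $\E(\partial_\psi U)^2=\E\,\partial^2_\psi U\le\kappa\lambda$. Hence $\Var F\ge1/(\kappa\lambda)$.

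(i) The conditional variance of one site given the others is at most $1/(2d)$. So an update changes it by at most $2/d$ in mean square, and the Dirichlet form of $F$ is at most $1/(dN)$.

(ii) The Dirichlet form of $F$ is at most half the mean square of its proposed change, hence at most $h+\frac12h^2\kappa\lambda$. This settles the case $h\le6e^4$. For larger $h$, let $A=\{\|\phi-\E\phi\|\le2\sqrt N\}$, so that $\mu(A^c)\le e^{-N/2}$ by \eqref{eq:conc}. The eigenvalues of the Laplacian have mean $2d$ and are at most $4d$, so $k\ge N/3$ of them are at least $1$. On $A$ the corresponding coordinates lie in a Euclidean ball of radius $2\sqrt N$. Multiplying its volume by the maximum of the Gaussian density shows that a proposal falls in $A$ with probability at most $(6e/h)^{k/2}\le e^{-N/2}$. The stationary chain thus moves with probability at most $2e^{-N/2}$, and its spectral gap is at most twice that.
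\end{proof}

A step of MALA costs order $N$ operations, which gives Table~\ref{tab:torus}. For $d\ge3$ the last column is optimal: in $k$ steps of any stationary single-site chain some pair of sites is left untouched with probability at least $1-2k/N$, so order $N$ updates are needed. There is no conflict with the square-root limit on lifting \cite{CLP,ELlifts}, which refers to single moves rather than sweeps, because $\sqrt{NL^2}\le N$ for $d\ge2$.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|cc}
 & operations, reversible & $\trel$, event chain & jumps, event chain\\
\hline
$d=1$ & $\Omega(N^3)$ & $\Theta(N^{3/2})$ & $O(N^2)$\\
$d=2$ & $\Omega(N^2)$ & $\Theta(N\sqrt{\log N})$ & $O(N\log N)$\\
$d\ge3$ & $\Omega(N^{1+2/d})$ & $\Theta(N)$ & $O(N)$
\end{tabular}
\caption{Cost of relaxation on $\Z_L^d$ for fixed $d$ and $\kappa$. The first column refers to the algorithms of Proposition~\ref{prop:reversible}, the others to $\gamma=\kappa\sqrt R$. For $d\ge3$ any fixed $\gamma>0$ gives the same orders.}\label{tab:torus}
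\end{table}

\section{Vorticity and effective resistance}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. We put $\beta=\kappa\sqrt R$, and allow $\gamma=0$ until the last subsection.

\subsection{Calculus in the Dirichlet metric}
For a map $g$ from $H$ to a Euclidean space let $\|g\|_{1,2}^2=\E\|g\|^2+\E\sum_k\|D_kg\|^2$. Let $W^{1,2}$ be the completion of $C_c^\infty$ in this norm; it contains all Lipschitz maps. For $Z:H\to H$ put
\[
\dv Z=\sum_k\langle v_k,D_kZ\rangle=\sum_x\partial_xZ_x,\qquad \delta Z=\langle DU,Z\rangle-\dv Z ,
\]
so that $\delta$ is the adjoint of $D$ in $L^2(\mu)$. Integrating by parts twice,
\[
\E(\delta Z)^2=\E\langle Z,D^2U\,Z\rangle+\E\sum_{k,l}\langle v_l,D_kZ\rangle\langle v_k,D_lZ\rangle .
\]
Consequently
\begin{equation}\label{eq:delta}
\E(\delta Z)^2\le\kappa\|Z\|_{1,2}^2,\qquad\text{and}\qquad \|DF\|_{1,2}^2\le\E(\delta DF)^2\quad(F\in C_c^\infty).
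\end{equation}
The operator $\delta D$ is essentially self-adjoint on $C_c^\infty$ \cite[Section~3.2]{BGL} and its kernel consists of the constants. So the functions $\delta DF$ are dense in the space $L_0^2(\mu)$ of mean-zero functions. By \eqref{eq:delta}, the map $\delta DF\mapsto DF$ extends to an operator
\[
\cG:L^2_0(\mu)\to W^{1,2},\qquad \|\cG\|\le1,\qquad \delta\cG=I .
\]
For $Z\in W^{1,2}$, the field $\cG\delta Z$ is a limit of gradients, and $Z-\cG\delta Z$ is orthogonal to all gradients. Hence
\begin{equation}\label{eq:projection}
\E\|\cG\delta Z\|^2\le\E\|Z\|^2 .
\end{equation}

We also need a dimension-free bound for multiplication by a random matrix. Its proof is in Appendix~\ref{app:multiplier}.

\begin{lemma}\label{lem:multiplier}
Let $B$ be a $C^1$ map from $H$ to the $p\times p$ matrices, with $\E B=0$. Suppose that, everywhere on $H$ and for all $z\in\R^p$,
\begin{equation}\label{eq:rowcol}
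\sum_k\|(D_kB)z\|^2\le\sigma^2\|z\|^2,\qquad \sum_k\|(D_kB)^{\mathsf T}z\|^2\le\sigma^2\|z\|^2 .
\end{equation}
Then $(\E\|Bg\|^2)^{1/2}\le4\sigma\|g\|_{1,2}$ for all $g\in C_c^\infty(H;\R^p)$.
\end{lemma}

\subsection{A bound on the vorticity}
A vector field $g\in C_c^\infty(H;H)$ is also an element of $\cC$, and $q_g(\one)=\delta g$ for the constant function $\one$. The next result bounds $q_g$ on the complement of the constants. The two terms in the definition of $q_g$ can each be much larger than this bound.

\begin{proposition}\label{prop:key}
For all $g\in C_c^\infty(H;H)$,
\[
\Bigl(\E\sum_kq_g(v_k)^2\Bigr)^{1/2}\le6\beta\,\|g\|_{1,2}.
\]
\end{proposition}

\begin{proof}
Split $a=\nabla DU+j$, where $j=(I-\nabla\nabla^*)a$ is orthogonal to $\nabla v$ for every $v\in\R^\Lambda$. For fixed $v\in H$ define the vector fields
\[
Z_v=\nabla^*(\hat v\,\nabla g),\qquad Y_v=\nabla^*(\hat g\,\nabla v).
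\]
By \eqref{eq:leibniz}, $Z_v+Y_v$ is the product $vg$ minus its average over $\Lambda$. Since $\sum_x\partial_x=0$, it follows that $\sum_xv_x\partial_xg_x=\dv Z_v+\dv Y_v$. Moreover $(a,\hat v\nabla g)=\langle DU,Z_v\rangle+(j,\hat v\nabla g)$. Therefore
\begin{equation}\label{eq:three}
q_g(v)=\delta Z_v-\dv Y_v+(j,\hat v\,\nabla g).
\end{equation}
We bound the three terms in turn, each time using the following consequence of \eqref{eq:R}:
\begin{equation}\label{eq:sum}
\sum_k|\hat v_k\,\nabla z|^2\le R\|z\|^2,\qquad z\in H .
\end{equation}

\emph{First term.} Apply \eqref{eq:sum} to $z=g$ and to $z=D_lg$. Since $\nabla^*$ is a contraction, we get $\sum_k\|Z_{v_k}\|_{1,2}^2\le R\|g\|_{1,2}^2$. By \eqref{eq:delta},
\[
\E\sum_k(\delta Z_{v_k})^2\le\kappa R\|g\|_{1,2}^2 .
\]

\emph{Second term.} Write $D_lg=\sum_kM_{kl}v_k$. Then $\dv Y_v=\sum_{k,l}M_{kl}(\nabla v_l,\hat v_k\nabla v)$. The $\nabla v_l$ are orthonormal, so the Cauchy-Schwarz and Bessel inequalities and \eqref{eq:sum} give
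\[
(\dv Y_v)^2\le\Bigl(\sum_{k,l}M_{kl}^2\Bigr)\sum_k|\hat v_k\nabla v|^2\le R\|v\|^2\sum_l\|D_lg\|^2 .
\]
This bounds the norm of the linear functional $v\mapsto\dv Y_v$. Hence $\E\sum_k(\dv Y_{v_k})^2\le R\|g\|_{1,2}^2$.

\emph{Third term.} Define the operator $B=B(\phi)$ on $H$ by $\langle v,Bz\rangle=(j,\hat v\nabla z)$. It is skew-symmetric, by \eqref{eq:leibniz} and $(j,\nabla(vz))=0$, and $\E B=0$ by \eqref{eq:balance}. We have $D_lj=(I-\nabla\nabla^*)V''\nabla v_l$, where $V''$ denotes multiplication by $V_e''(\nabla\phi(e))$. By Bessel's inequality and \eqref{eq:sum},
\[
\sum_l\|(D_lB)z\|^2=\sum_{k,l}\bigl(\nabla v_l,\,V''(I-\nabla\nabla^*)(\hat v_k\nabla z)\bigr)^2\le\kappa^2R\|z\|^2 .
\]
By skew-symmetry, both conditions in \eqref{eq:rowcol} hold with $\sigma=\beta$. Lemma~\ref{lem:multiplier} gives
\[
\E\sum_k(j,\hat v_k\nabla g)^2=\E\|Bg\|^2\le16\beta^2\|g\|_{1,2}^2 .
\]

The result follows from \eqref{eq:three}, since $\sqrt{\kappa R}+\sqrt R+4\beta\le6\beta$.
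\end{proof}

\subsection{A differential inequality}
For $f\in\cC$ write $f_x=\bar f+u_x$, where $\bar f=\frac1N\sum_xf_x$ and $u:H\to H$. Let $\cD(f)=\E\|u\|^2=\E|\nabla f|^2$.

\begin{lemma}\label{lem:ode}
Let $f\in\cC$ have mean zero under $\hat\mu$. There is a $C^1$ function $J$ such that, for all $t\ge0$, $|J(t)|\le\frac12\beta\|P_tf\|_\Lambda^2$ and
\begin{equation}\label{eq:ode}
\frac1{2N}\|P_tf\|_\Lambda^2\le J'(t)+(\gamma+2\beta)\,\cE(P_tf)+38\beta^2\,\cD(P_tf).
\end{equation}
\end{lemma}

\begin{proof}
Let first $g\in C_c^\infty(H;H)$. By \eqref{eq:R}, $a_e$ is $\beta$-Lipschitz. Apply Lemma~\ref{lem:multiplier} with $p=1$ to $a_e$ and $\nabla g(e)$, and sum over $e$ with weights $w_e$. This gives $\E|a\nabla g|^2\le16\beta^2\|g\|_{1,2}^2$, and so $\cE(g)\le(\gamma+2\beta)\|g\|_{1,2}^2$ by Cauchy-Schwarz. Next, $q_g(f)=\bar f\,\delta g+\sum_k\langle u,v_k\rangle q_g(v_k)$. By \eqref{eq:form} and Proposition~\ref{prop:key},
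\begin{equation}\label{eq:test}
\langle\cL f,g\rangle_\Lambda\ge\E[\bar f\,\delta g]-\Bigl(\sqrt{(\gamma+2\beta)\cE(f)}+6\beta\sqrt{\cD(f)}\Bigr)\|g\|_{1,2}.
\end{equation}
By density this holds for all $g\in W^{1,2}$.

Define $J(t)=\langle P_tf,\cG\,\overline{P_tf}\rangle_\Lambda$. This is a bounded quadratic form in $P_tf$, so $J$ is $C^1$. Since $P_t$ preserves $\cC$, it suffices to verify the claims at $t=0$. Put $g=\cG\bar f$ and $m^2=\E\bar f^2$, so that $\delta g=\bar f$ and $\|g\|_{1,2}\le m$. By \eqref{eq:R},
\[
|J(0)|=|\langle u,g\rangle_\Lambda|\le\|u\|_\Lambda\sqrt{NR}\,m\le\tfrac12\sqrt R\bigl(\|u\|_\Lambda^2+Nm^2\bigr)=\tfrac12\sqrt R\,\|f\|_\Lambda^2 .
\]
Summing \eqref{eq:generator} over $x$ gives $\sum_x(\cL f)_x=\sum_x\partial_xf_x-(a,\nabla f)=-\delta u$. Hence
\[
J'(0)=\langle\cL f,g\rangle_\Lambda-\tfrac1N\langle u,\cG\delta u\rangle_\Lambda .
\]
The last term is at most $R\,\cD(f)$ in absolute value, by \eqref{eq:R} and \eqref{eq:projection}. Using \eqref{eq:test} and the inequality $mA\le\frac14m^2+A^2$ twice, we obtain
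\[
J'(0)\ge\tfrac12m^2-(\gamma+2\beta)\cE(f)-(36\beta^2+R)\cD(f).
\]
Finally $\|f\|_\Lambda^2/N\le m^2+R\,\cD(f)$ by \eqref{eq:R}, and $R\le\beta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\gamma>0$ and $\Theta=\gamma+\beta^2/\gamma$, so that $2\beta\le\Theta$. We integrate \eqref{eq:ode} over $[0,T]$. Here $\cD\le\cE/\gamma$, the norm $\|P_tf\|_\Lambda$ is nonincreasing, and $\int_0^T\cE(P_tf)\,dt\le\frac12\|f\|_\Lambda^2$. Therefore
\[
\frac T{2N}\|P_Tf\|_\Lambda^2\le\Bigl(2\beta+\frac\gamma2+\frac{19\beta^2}\gamma\Bigr)\|f\|_\Lambda^2\le20\,\Theta\,\|f\|_\Lambda^2 .
\]
Since $\cC$ is dense, $\trel\le40e^2N\Theta\le300N\Theta$.

The stationary jump rate is $\frac1N\sum_ew_e(2\gamma+\E|a_e|)$, and $\E|a_e|\le\beta$ by \eqref{eq:balance} and \eqref{eq:conc}. For $\gamma=\beta$, the mean number of jumps in time $600N\beta$ is thus at most $1800\beta^2\sum_ew_e=900\kappa^2t_{\mathrm{com}}$.

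For the lower bound take sites $x,y$ with effective resistance $R$. Then $\zeta=\phi_x-\phi_y$ is a linear functional of norm $\sqrt R$ on $H$. A density $e^{-W}$ on $\R$ with $W''\le\kappa$ is at most $\sqrt{\kappa/(2\pi)}$, as one sees by expanding $W$ at its minimum. Conditioning on the component of $\phi$ in the kernel of $\zeta$, we find that $\zeta$ has density at most $\rho=\sqrt{\kappa/(2\pi R)}$. Let $F$ be its distribution function and $f=F(\zeta)-\frac12$, which is uniform on $[-\frac12,\frac12]$. Now $\zeta$ changes only while $X_t\in\{x,y\}$, and then at unit speed. In stationarity the mean of $|\zeta_t-\zeta_0|$ is therefore at most $2t/N$, and
\[
\int f\,P_tf\,d\hat\mu\ge\frac1{12}-\frac{\rho t}N .
\]
If $P_t$ has norm at most $1/e$ on mean-zero functions, the left side is at most $1/(12e)$. This forces $t\ge(1-e^{-1})N/(12\rho)\ge\frac18N\sqrt{R/\kappa}$. \qed

\section{Discussion}\label{sec:discussion}

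The proof suggests an informal picture. The active site drifts towards low values of the field, and the time it spends at each site solves a Poisson equation on the network. Since the field grows by exactly this occupation time, the walk applies the inverse Laplacian to the force. Multigrid and Fourier methods \cite{GS} achieve the same by non-local moves, designed from knowledge of the lattice. The event chain needs only the neighbours of the active site.

Our results concern relaxation in $L^2$, which governs the cost of an effective sample and convergence from a warm start. They do not give nearly linear mixing from a cold start. No bound can hold uniformly over all starts: if one site is too high, all the others have to be raised to meet it. The mixing time from the flat field remains open. So do the questions whether Theorem~\ref{thm:canonical} holds in operator norm and without logarithms, and whether order $N^{3/2}$ \emph{jumps} suffice on the cycle. We attain the time $N^{3/2}$ there only with rates of order $\sqrt N$.

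Convexity is used in \eqref{eq:delta} and Lemma~\ref{lem:multiplier}. Some restriction is to be expected, since simulations of the XY model show that vortices relax slowly \cite{LK}. Finally, the event chain enlarges the state space by the label of one site. We do not know whether a local algorithm on the original state space, in the manner of \cite{Bierkens}, can achieve the same gain.

\appendix

\section{Proof of Lemma~\ref{lem:multiplier}}\label{app:multiplier}

Write $\mu$ as the image of the standard Gaussian measure under a $1$-Lipschitz map $\Psi$. By the chain rule, $B\circ\Psi$ satisfies \eqref{eq:rowcol} almost everywhere, and the Gaussian $W^{1,2}$ norm of $g\circ\Psi$ is at most $\|g\|_{1,2}$. It therefore suffices to treat a standard Gaussian vector $\xi$, with $B$ Lipschitz and $g$ bounded and Lipschitz.

Suppose first that $B=\sum_k\xi_kB_k$ is linear. We use the usual splitting into creation and annihilation parts,
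\[
Bg=\sum_k(\xi_k-D_k)(B_kg)+\sum_kB_kD_kg .
\]
Each coordinate of the first sum is a Gaussian divergence. By the first inequality of \eqref{eq:delta} with $\kappa=1$, the second moment of this sum is at most
\[
\E\sum_k\|B_kg\|^2+\E\sum_{k,l}\|B_kD_lg\|^2\le\sigma^2\|g\|_{1,2}^2 .
\]
The second condition in \eqref{eq:rowcol} gives, by duality, $\|\sum_kB_kD_kg\|^2\le\sigma^2\sum_k\|D_kg\|^2$. So the $L^2$ norm of $Bg$ is at most $2\sigma\|g\|_{1,2}$.

For general $B$ we use the rotation argument of Maurey and Pisier \cite{Pisier}. Let $\xi'$ be an independent copy of $\xi$, and put
\[
\xi^\theta=\xi\cos\theta+\xi'\sin\theta,\qquad \eta^\theta=-\xi\sin\theta+\xi'\cos\theta .
\]
For each $\theta$ these are independent standard Gaussian vectors, and $\xi=\xi^\theta\cos\theta-\eta^\theta\sin\theta$. Since $\E B=0$, the vector $B(\xi)g(\xi)$ is the conditional expectation given $\xi$ of
\[
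\bigl(B(\xi)-B(\xi')\bigr)g(\xi)=-\int_0^{\pi/2}\sum_k\eta_k^\theta\,D_kB(\xi^\theta)\;g(\xi^\theta\cos\theta-\eta^\theta\sin\theta)\,d\theta .
\]
Conditionally on $\xi^\theta$, the linear case applies to the integrand in the variable $\eta^\theta$. The integrand thus has $L^2$ norm at most $2\sigma\|g\|_{1,2}$. Jensen's and Minkowski's inequalities give the result, with constant $\pi\le4$. \qed

\section{Proof of Theorem~\ref{thm:canonical}}\label{app:canonical}

Constants $c,C>0$ depend only on $\kappa$ and $\Delta$. Since $w\equiv1$, each $a_e$ is $\kappa$-Lipschitz, so $\E|a_e|\le\kappa$, which bounds the jump rate. By approximation in $L^2$ we may take $f\in\cC$, and after centring (which at most doubles $\|f\|_\infty$) we may assume that $f$ has mean zero. Our aim is to replace the inequality $\cD\le\cE/\gamma$.

Fix $K\ge1$ and let $\tau=1/K$. For $e=(x,y)$ let $s_e=\nabla\phi(e)-\arg\min V_e$. Then $a_e$ has the sign of $s_e$, and $|a_e|\ge|s_e|$. Call $e$ \emph{flat} if $|s_e|\le\tau/8$, and \emph{calm} if $|a_{e'}|\le K$ for all edges $e'$ at $x$ or $y$.

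\begin{lemma}\label{lem:overlap}
If $e=(x,y)$ is flat and calm for $\phi$, then there is a measure of mass at least $c\tau^4$ that is dominated by both $P_\tau((\phi,x),\cdot)$ and $P_\tau((\phi,y),\cdot)$.
\end{lemma}

\begin{proof}
We consider trajectories that stay in $\{x,y\}$ during $[0,\tau]$ and end at
\[
\bigl(\phi+r\one_x+(\tau-r)\one_y,\ y\bigr),\qquad \tau/2\le r\le2\tau/3 .
\]
Along them the total jump rate is at most $\Delta(K+\kappa)$. The exponential factor in the density of such a trajectory is thus at least $e^{-\Delta(1+\kappa)}$.

Starting at $x$, wait a time $r$ and jump to $y$. This jump has rate at least $s_e+r\ge3\tau/8$, so $r$ has density at least $c\tau$. Starting at $y$, wait a time $r_1\in[\tau/4,\tau/3]$ and jump to $x$, then wait a time $r$ and jump back. The two rates are at least $r_1-s_e\ge\tau/8$ and $s_e-r_1+r\ge\tau/24$. Integrating over $r_1$ shows that $r$ has density at least $c\tau^3$. It remains to integrate the smaller density over $r$.
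\end{proof}

Write $f^t=P_tf$ and $b^t=P_\tau\bigl((f^t)^2\bigr)-(P_\tau f^t)^2$. By invariance, $\E\sum_xb^t_x=\|f^t\|_\Lambda^2-\|f^{t+\tau}\|_\Lambda^2$. We bound $\nabla f^{t+\tau}(e)^2$ in three cases.

If $e$ is flat and calm, integrate the inequality
\[
\nabla f^{t+\tau}(e)^2\le2\bigl(f^t-f^{t+\tau}(\phi,x)\bigr)^2+2\bigl(f^t-f^{t+\tau}(\phi,y)\bigr)^2
\]
in the argument of $f^t$ against the measure of Lemma~\ref{lem:overlap}. This gives $\nabla f^{t+\tau}(e)^2\le CK^4(b_x^t+b_y^t)$. If $e$ is not flat, then $1\le8K|a_e|$. Finally, by \eqref{eq:conc}, $e$ fails to be calm with probability at most $4\Delta e^{-K^2/(2\kappa^2)}$, and then we use $\nabla f^{t+\tau}(e)^2\le4\|f\|_\infty^2$. Summing over edges,
\[
\cD(f^{t+\tau})\le CK^4\bigl(\|f^t\|_\Lambda^2-\|f^{t+\tau}\|_\Lambda^2\bigr)+16K\,\cE(f^{t+\tau})+CNe^{-K^2/(2\kappa^2)}\|f\|_\infty^2 .
\]
The integral over $t\in[0,T]$ of the difference in brackets is at most $\tau\|f\|_\Lambda^2$. Hence
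\[
\int_\tau^{T+\tau}\cD(f^t)\,dt\le CK^3\|f\|_\Lambda^2+CTNe^{-K^2/(2\kappa^2)}\|f\|_\infty^2 .
\]
Now integrate \eqref{eq:ode} over $[\tau,T+\tau]$. Since $1/\Delta\le R\le N$, we obtain
\[
\Var_{\hat\mu}(f^{T+\tau})\le\frac{CNRK^3}{T}\Var_{\hat\mu}f+CN^2e^{-K^2/(2\kappa^2)}\|f\|_\infty^2 .
\]
Choose $K$ to be a large multiple of $\sqrt{\log(N/\varepsilon)}$ and $T$ a large multiple of $NRK^3$. Then the right side is at most $\frac12\Var_{\hat\mu}f+\frac14\varepsilon^2\|f\|_\infty^2$. Since $P_t$ does not increase the supremum norm, we can iterate this bound $\lceil\log_2(2/\varepsilon^2)\rceil$ times, which proves the theorem. \qed

\end{document}
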